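\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{.\,.}
\newcommand{\pal}{\mathsf{PAL}}
\newcommand{\pl}{\mathsf{pl}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\cen}{\mathsf{cen}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title{Optimal Encoding of $k$-Palindromic Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A string is \emph{$k$-palindromic} if it splits into exactly $k$ non-empty palindromes. Bathie, Ellert, and Starikovskaya [ISAAC 2025] encoded the $i$-palindromic prefixes of a length-$n$ string, for all $i\le k$, in $\Oh(6^{k^2}\log^k n)$ words, and proved that $\Omega(k^{-k}(\log_3 n)^k)$ bits are needed. We close this gap for every $k$, with the following results.
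\begin{enumerate}
\item The optimal size of such an encoding is
\[
\Theta\Big(\min_{h\ge0}\Big[\tbinom{h+k+1}{k+1}+n/2^h\Big]\Big)\text{ bits,}
\]
where the hidden constants depend on neither $n$ nor $k$. The lower bound holds over three letters. The size is $\Theta(\log^{k+1}n)$ for constant $k$, and it is $o(n)$ exactly when $k=n^{o(1)}$.
\item A read-only algorithm outputs an encoding of this size in $\Oh(n)$ time, using $\Oh(k)$ words of working space.
\item The $k$-palindromic prefixes are a union of $\Oh(\log n)^k$ affine prefix sets. This reduces the factor $2^{\Theta(k^2)}$ in the earlier structure theorem to $2^{\Oh(k)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\pal^k$ be the language of concatenations of exactly $k$ non-empty palindromes, and call its members \emph{$k$-palindromic}. The question of how quickly this language can be recognized goes back to Knuth, Morris, and Pratt~\cite{KMP}. Galil and Seiferas~\cite{GS78} obtained linear time for $k\le4$. Kosolobov, Rubinchik, and Shur~\cite{KRS} obtained $\Oh(nk)$ time for all $k$, and Rubinchik and Shur~\cite{RS} reached $\Oh(n)$ time.

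Bathie, Ellert, and Starikovskaya~\cite{BES} studied the space needed to describe the palindromic factorizations of all prefixes at once. Define the \emph{$k$-profile} of a string $T[1\dd n]$ as the set of pairs $(y,i)$ with $1\le i\le k$ and $T[1\dd y]\in\pal^i$. An \emph{affine prefix set} of order at most $t$ is a set of prefixes of $T$ of the form
\[
\{XQ_1^{a_1}\cdots Q_t^{a_t} : \ell_j\le a_j\le u_j\text{ for all }j\},
\]
where the $Q_j$ are primitive and $1\le\ell_j\le u_j$. Their main theorem states that, for every constant $0<\epsilon<1$, the $k$-palindromic prefixes are a union of $M=\Oh(6^{k^2/(2-\epsilon)}\log^k n)$ affine prefix sets of order at most $k$. They derived an encoding of the $k$-profile in $\Oh(M)$ words, computable in $\Oh(nM)$ time and $\Oh(M)$ space. They also proved a lower bound of $\Omega(k^{-k}(\log_3n)^k)$ bits. For constant $k$, the two bounds differ by a factor of $\log n$. For growing $k$ the gap widens quickly, and the upper bound exceeds $n$ already at $k=\Theta(\sqrt{\log n})$.

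\paragraph{Our contributions.}
We determine the optimal encoding size for all $n$ and $k$, up to an absolute constant factor. Let
\[
B(n,k)=\min_{h\in\mathbb N_0}\left[\binom{h+k+1}{k+1}+\frac n{2^h}\right].
\]

\begin{theorem}\label{th:upper}
Let $n\ge2$ and $k\ge1$. The $k$-profile of a length-$n$ string over any alphabet can be encoded in $\Oh(B(n,k))$ bits.
\end{theorem}

\begin{theorem}\label{th:lower}
Let $n\ge2$ and $k\ge1$. The length-$n$ strings over three letters have at least $2^{B(n,k)/32}$ distinct $k$-profiles. Hence every encoding needs $\Omega(B(n,k))$ bits.
\end{theorem}

Logarithms are binary, and all hidden constants are absolute. We write $\Oh(x)^k$ for $(\Oh(x))^k$, and likewise for $\Omega$ and $\Theta$. The function $B$ behaves as follows (see Section~\ref{sec:prelim}).
\begin{enumerate}
\item[(a)] If $k\le\sqrt{\log n/\log\log n}$, then $B(n,k)=\Theta\big(\log^{k+1}n/(k+1)!\big)$.
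\item[(b)] If $k\le\log n$, then $B(n,k)=\Theta(k^{-1}\log n)^{k+1}$. In particular, $B(n,k)=n^{o(1)}$ if and only if $k=o(\log n)$.
\item[(c)] We have $B(n,k)=o(n)$ if and only if $k=n^{o(1)}$.
\end{enumerate}

Our encoding stores a set of palindromic fragments that forces the profile. The fragments are chosen in one left-to-right pass with $k$ registers. Whenever a register advances, its distance from the preceding register roughly doubles, and this is what limits their number. The same pass gives an algorithm whose running time does not depend on $k$.

\begin{theorem}\label{th:algo}
Given $T[1\dd n]$ and $k$, a deterministic read-only algorithm outputs the encoding of Theorem~\ref{th:upper} in $\Oh(n)$ time, using $\Oh(k)$ words of working space.
\end{theorem}

This encoding is not a query data structure, since our decoder builds a string of length $n$. Affine prefix sets describe the prefixes explicitly, and we also improve the bound on their number.

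\begin{theorem}\label{th:affine}
Let $n\ge2$ and $k\ge1$. The $k$-palindromic prefixes of $T[1\dd n]$ are a union of $\Oh(\log n)^k$ affine prefix sets of order at most $k$. A read-only algorithm lists these sets in $n\cdot\Oh(\log n)^k$ time, using $\Oh(k^4)$ words of working space.
\end{theorem}

The lengths in such a set are described by $\Oh(k\log n)$ bits. So for $k\le\log n$, Theorem~\ref{th:lower} shows that $\Omega(k^{-1}\log n)^k$ sets are sometimes needed for some $i\le k$. Thus the number of sets is optimal for constant $k$. For growing $k$, a gap of $\Oh(k)^k$ remains for this particular representation, and we do not close it.

\paragraph{Related work.}
The case $k=1$ is close to counting the period sets of length-$n$ strings, whose number is $2^{\Theta(\log^2n)}$ by Guibas and Odlyzko~\cite{GO}. At the other extreme, Itzhaki~\cite{Itz} and Mieno, I, and Stancanelli~\cite{MIS} store all maximal palindromes in $\Oh(n)$ bits, which determines every profile.

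We use several earlier ideas. Our lower bound refines the $UVU$ recursion of~\cite{BES}, whose authors credit the idea to Gawrychowski. The leading palindromes of Section~\ref{sec:leading} are those that advance the right boundary in Manacher's algorithm~\cite{Man}. Their periodic structure is classical~\cite{ABG}, and the charging argument that we use to enumerate them follows Galil~\cite{Gal}. Words determined by prescribed palindromic fragments were studied by Harju, Huova, and Zamboni~\cite{HHZ}. We rely on an inequality of Saarela~\cite{Saa}. Reflecting cuts of a factorization to compare palindromic lengths also appears in recent work of Rukavicka~\cite{Ruk} and Khaziev~\cite{Kha}. The towers of Section~\ref{sec:towers} are a variant of affine prefix sets.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:leading} proves the matching upper bound. Section~\ref{sec:towers} bounds the number of affine prefix sets. Both algorithms are given in Section~\ref{sec:algo}.

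\section{Preliminaries}\label{sec:prelim}

\paragraph{Strings, cuts, and fragments.}
The \emph{cuts} of $X[1\dd n]$ are the integers $0,\dots,n$, where cut $x$ follows the letter $X[x]$. An interval $I=[x,y]$ of cuts has length $|I|=y-x$ and center $\cen(I)=(x+y)/2$. It spells the string $X\fr I=X[x+1\dd y]$, and we also call it a \emph{fragment} of $X$. It \emph{contains} the cuts $x,\dots,y$, including both ends. For a set $A$ of cuts, we write $r-A=\{r-x:x\in A\}$ and $A+q\Z=\{x+jq:x\in A,\ j\in\Z\}$. The reverse of $X$ is $\rev(X)$.

\paragraph{Palindromes and periodicities.}
A \emph{palindrome of $X$} is a non-empty fragment that spells a palindrome. It is \emph{maximal} if it is the longest one with its center. For a palindrome $Q=[a,b]$, the reflection $\rho_Q(x)=a+b-x$ maps each fragment inside $Q$ to an occurrence of its reverse.

The \emph{palindromic length} $\pl(X)$ is the least $i$ with $X\in\pal^i$, and it is $0$ for the empty string. For the input string $T$, put $D(x)=\pl(T[1\dd x])$.

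\begin{lemma}[Fine and Wilf~\cite{FW}]\label{lem:fw}
A string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.
\end{lemma}

We use two consequences. If $X$ has minimal period $q$, then every period $p\le|X|/2$ of $X$ is a multiple of $q$. Also, every fragment of $X$ of length at least $2q$ has minimal period $q$.

\begin{lemma}[{Saarela~\cite[Lemma 6]{Saa}}]\label{lem:saarela}
For all strings $U,V$, we have $\pl(V)\le\pl(U)+\pl(UV)$. By reversal, also $\pl(U)\le\pl(V)+\pl(UV)$.
\end{lemma}

\begin{lemma}[Folklore]\label{lem:run}
Let $[\alpha,\beta]$ be a fragment of $X$ with period $q$ that cannot be extended with this period. Suppose that it contains a palindrome of length at least $q$ and center $r_0/2$. Let $Y$ be the two-sided infinite string of period $q$ that agrees with $X$ on $[\alpha,\beta]$, and let $r\equiv r_0\pmod q$. Then $Y[p]=Y[r+1-p]$ for all $p$. Moreover, if $2\alpha<r<2\beta$, then the maximal palindrome of $X$ with center $r/2$
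\begin{itemize}
\item is $[\alpha,r-\alpha]$ if $r<\alpha+\beta$,
\item contains $[\alpha,\beta]$ if $r=\alpha+\beta$, and
\item is $[r-\beta,\beta]$ if $r>\alpha+\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity $Y[p]=Y[r_0+1-p]$ holds for $q$ consecutive values of $p$. By periodicity it holds for all $p$, and also with $r$ in place of $r_0$. Hence the listed fragments are palindromes. If $r<\alpha+\beta$ and $\alpha>0$, then $X[\alpha]\ne Y[\alpha]=Y[r+1-\alpha]=X[r+1-\alpha]$, so $[\alpha,r-\alpha]$ is maximal. The case $r>\alpha+\beta$ is symmetric.
\end{proof}

\paragraph{Estimates for $B$.}
The upper bounds in (a) and (b) come from $h=\lceil\log n\rceil$. For every $h_0\ge0$, separating $h\ge h_0$ from $h<h_0$ gives
\[
B(n,k)\ge\min\{h_0^{k+1}/(k+1)!,\ n/2^{h_0}\}.
\]
For large $n$, take $h_0=\log n-(k+1)\log\log n$ in (a), and $h_0=\frac12\log n$ in (b). Statement (c) holds because the binomial coefficient in the definition of $B$ increases with $h$, and is of order $k^h$ for each fixed $h$.

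\paragraph{Model of computation.}
As in~\cite{BES}, we use a word RAM with $\Theta(\log n)$-bit words and read-only random access to the input. Output goes to a write-only stream. Working space counts neither input nor output. A decoder is given $n$ and $k$.

\section{Lower Bound}\label{sec:lower}

We first build strings over the non-negative integers, and reduce the alphabet at the end. Let $V^+$ be the string obtained by adding $1$ to every letter of $V$. A \emph{block} of a string is a maximal non-empty fragment without the letter $0$.

\paragraph{Recursive construction.}
For $h,c\ge0$ and $1\le N\le\binom{h+c}c$, we define a family $F(h,c,N)$. Let
\[
F(h,c,1)=\{0^j:2^{h+1}\le j<2^{h+2}\}.
\]
If $N\ge2$, then $h,c\ge1$. By Pascal's rule, we can fix a split $N=N_1+N_2$ with $1\le N_1\le\binom{h-1+c}c$ and $1\le N_2\le\binom{h+c-1}{c-1}$. Let
\[
F(h,c,N)=\{UV^+U:U\in F(h-1,c,N_1),\ V\in F(h,c-1,N_2)\}.
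\]

\paragraph{Properties of the families.}
Induction on $N$ shows that every $X\in F(h,c,N)$ has the following properties.
\begin{itemize}
\item It is a palindrome of length less than $2^{h+2}N$ that begins with $0$.
\item Adjacent letters differ by at most $1$.
\item The number of zeros is at least $2^{h+1}$ and less than $2^{h+2}$.
\item Every block is a palindrome with fewer than $2^{h+2}$ ones.
\end{itemize}

\begin{claim}\label{cl:prefix}
If $X=UV^+U$ as above, then $U$ is the longest proper palindromic prefix of $X$.
\end{claim}

\begin{proof}
A palindromic prefix $P$ longer than $U$ ends with $0$. So its blocks are blocks of $X$, and $V^+$ is one of them. This is the only block of $X$ with at least $2^{h+1}$ ones, so the reflection in $P$ maps it to itself. Hence $P$ has the same center as $X$, and $P=X$.
\end{proof}

\begin{claim}\label{cl:block}
If a block $Z$ of $X\in F(h,c,N)$ starts at cut $g$, then $\pl(X[1\dd g+y])\ge1+\pl(Z[1\dd y])$ for all $0\le y\le|Z|$.
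\end{claim}

\begin{proof}
We use induction on $g+y$, over all blocks at once. The case $y=0$ holds because $g\ge1$. Otherwise, let $P=[x,g+y]$ be the last palindrome in a shortest factorization of $X[1\dd g+y]$. It suffices to show $\pl(X[1\dd x])\ge\pl(Z[1\dd y])$.

If $x\ge g$, then induction gives $\pl(X[1\dd x])\ge1+\pl(Z[1\dd x-g])\ge\pl(Z[1\dd y])$.

If $x<g$, then $P$ ends with $0\cdot Z[1\dd y]$, so it begins with $\rev(Z[1\dd y])\cdot0$. Thus some block has the form $W\cdot\rev(Z[1\dd y])$, where $W$ ends at cut $x$. This block is a palindrome. Induction and Lemma~\ref{lem:saarela} give $\pl(X[1\dd x])\ge1+\pl(W)\ge\pl(Z[1\dd y])$.
\end{proof}

Let $\sigma_c(X)$ be the sequence of the numbers $\min\{\pl(X[1\dd y]),c+1\}$ for $y=0,\dots,|X|$.

\begin{claim}\label{cl:inj}
The map $\sigma_c$ is injective on $F(h,c,N)$. Furthermore, $\log|F(h,c,N)|\ge N$, and $\log|F(h,c,N)|=\binom{h+c+1}{c+1}$ when $N=\binom{h+c}c$.
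\end{claim}

\begin{proof}
If $N=1$, then the length identifies the string. Otherwise $c\ge1$, so $\sigma_c(X)$ shows which prefixes of $X=UV^+U$ are palindromes. By Claim~\ref{cl:prefix}, it determines $|U|$, and hence $|V|$ and $\sigma_c(U)$. Since $U$ is a palindrome, Claim~\ref{cl:block} gives
\[
\pl(X[1\dd|U|+y])=1+\pl(V[1\dd y])\qquad(0\le y\le|V|).
\]
This determines $\sigma_{c-1}(V)$, and injectivity follows by induction.

The quantity $\log|F|$ is additive under the recursion and equals $h+1$ when $N=1$. So it is at least $N$. If $N=\binom{h+c}c$, then the split is forced, and the recursion stops exactly when $h=0$ or $c=0$. In these cases $h+1=\binom{h+c+1}{c+1}$, so Pascal's rule gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Suppose that $2^{h+2}N\le n$. Pad each $X\in F(h,k,N)$ to length $n$ by appending copies of the letter $-1$. Then $X$ is the longest palindromic prefix, so the $k$-profile determines $\sigma_k(X)$, and hence $X$.

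Now reduce all letters modulo $3$. This creates no new palindromes. Indeed, move outwards from the center of a palindrome modulo $3$. By induction, two mirrored letters lie within $1$ of a common integer. They are congruent modulo $3$, and so they are equal. We obtain $|F(h,k,N)|$ distinct $k$-profiles over three letters.

Choose the least $h$ with $\binom{h+k+1}{k+1}\ge n/2^h$. Then $h\ge1$, and using $h-1$ in the definition of $B$ gives $B(n,k)<4n/2^h$. Let $m=\lfloor n/2^{h+2}\rfloor$. If $m=0$, then $B(n,k)<16$, and the two profiles of $0^n$ and $01^{n-1}$ suffice. Otherwise take $N=\min\{m,\binom{h+k}k\}$. By Claim~\ref{cl:inj},
\[
\log|F(h,k,N)|\ge\min\Big\{m,\binom{h+k+1}{k+1}\Big\}\ge\frac n{2^{h+3}}\ge\frac{B(n,k)}{32}.\qedhere
\]
\end{proof}

\section{Combinatorial Properties of Leading Palindromes}\label{sec:leading}

\begin{definition}[Leading palindromes]
A palindrome $Q$ of $T$ is \emph{leading} if no other palindrome of $T$ contains $Q$ and has center at most $\cen(Q)$.
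\end{definition}

Leading palindromes are maximal. We use two more facts.
\begin{enumerate}
\item[(L1)] Every palindrome $P$ lies in a leading palindrome with center at most $\cen(P)$. To see this, take the longest palindrome that contains $P$ and has such a center.
\item[(L2)] If $Q\ne Q'$ are leading and $\cen(Q)\le\cen(Q')$, then $Q'$ ends strictly after $Q$. Otherwise, $Q'$ would lie inside $Q$.
\end{enumerate}
So the leading palindromes form a list in which both the centers and the right ends strictly increase. The words \emph{earlier}, \emph{predecessor}, and \emph{successor} refer to this list.

\subsection{Keys}

A leading palindrome $[a,b]$ is \emph{interior} if its predecessor and successor are $[a,b-q]$ and $[a,b+q]$ for some $q$. Every other leading palindrome is a \emph{key}. If interior palindromes lie between two consecutive keys, then they and the two keys have a common left end and equally spaced right ends.

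\begin{lemma}\label{lem:keys}
If $Q$ is leading, then at most three keys have their center in $[\cen(Q),\cen(Q)+|Q|/4]$. Consequently, the total length of all keys is at most $12n$.
\end{lemma}

\begin{proof}
Let $Q=[a,b]$ and $c=\cen(Q)$. We may assume that some later leading palindrome has center $c'\le c+|Q|/4$. Any such palindrome ends after $b$, so $[2c'-b,b]$ is a palindromic suffix of $Q$, and hence a border. Thus $2(c'-c)\le|Q|/2$ is a period of $Q$. It is therefore a multiple of the minimal period $q$ of $Q$.

Let $[\alpha,\beta]$ be the maximal extension of $Q$ with period $q$. For $0\le j\le|Q|/(2q)$, put $r_j=a+b+jq$, and let $P_j$ be the maximal palindrome with center $r_j/2$. Only the $P_j$ can be leading with a center in the given range, and $P_0=Q$. Let $j^*\ge0$ be the least integer with $a+b+j^*q\ge\alpha+\beta$. We apply Lemma~\ref{lem:run}.

For $j>j^*$, the palindrome $P_j=[r_j-\beta,\beta]$ lies inside $P_{j^*}$, so it is not leading. For $j<j^*$, we have $P_j=[\alpha,b+jq]$. By (L1) and (L2), it lies in a leading palindrome $P_i$ with $0\le i\le j$. This forces $i=j$, so $P_j$ is leading.

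Hence the leading palindromes with centers in the range are $P_0,\dots,P_m$ for some $m\le j^*$, and $P_1,\dots,P_{m-2}$ are interior. This proves the first statement.

For the second, assign to each key $K$ the real interval $[\cen(K),\cen(K)+|K|/4]\subseteq[0,n]$. If four such intervals shared a point, then the first would contain all four centers. So their total length is at most $3n$.
\end{proof}

\subsection{Selecting palindromes that force the profile}\label{sec:select}

We process the leading palindromes in order, using registers $z_0,\dots,z_{k-1}$ that are initially $0$. A leading palindrome $[a,b]$ is \emph{selected} if $a\le z_{k-1}$. In this case its \emph{level} is the least $i$ with $a\le z_i$, and we set $z_j:=b$ for all $j$ with $i<j<k$. Otherwise the registers do not change.

Registers never decrease, and $0=z_0\le z_1\le\dots\le z_{k-1}$ at all times. Two consecutive leading palindromes with the same left end are either both selected or both unselected.

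\begin{lemma}\label{lem:level}
If a leading palindrome $Q$ contains a cut $x$ with $D(x)<k$, then $Q$ is selected and has level at most $D(x)$.
\end{lemma}

\begin{proof}
Let $Q=[a,b]$, and use induction on $D(x)$. If $x=0$, then $a=0$ and the level is $0$. Otherwise, take a palindrome $P=[x',x]$ with $D(x')=D(x)-1$. If $x'\ge a$, apply the induction hypothesis to $x'$.

If $x'<a$, then $\cen(P)<\cen(Q)$. By (L1), $P$ lies in an earlier leading palindrome. That palindrome contains $x'$, so it is selected with level at most $D(x)-1$. After it is processed, $z_{D(x)}\ge x\ge a$.
\end{proof}

Consider the finest equivalence relation on the letter positions $1,\dots,n$ that identifies any two positions mirrored by a selected palindrome. Let $G[1\dd n]$ be the string whose $p$-th letter is the class of $p$. Every selected palindrome is a palindrome of $G$. Equivalent positions carry equal letters in $T$, so every palindrome of $G$ is a palindrome of $T$. The next lemma gives the converse where we need it.

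\begin{lemma}\label{lem:closure}
If a palindrome $F$ of $T$ contains a cut $x$ with $D(x)<k$, then $F$ is a palindrome of $G$. Consequently, $G$ and $T$ have the same $k$-profile.
\end{lemma}

\begin{proof}
We use induction on $\cen(F)$. Let $F=[u,v]$. By (L1), it lies in a leading palindrome $Q$ with $\cen(Q)\le\cen(F)$. By Lemma~\ref{lem:level}, $Q$ is a palindrome of $G$. If the centers are equal, we are done. Otherwise, $F'=\rho_Q(F)$ is a palindrome of $T$ that starts before $u$, and it suffices to show that $F'$ is a palindrome of $G$.

Let $0=x_0<\dots<x_m=x$ be the cuts of a shortest palindromic factorization of $T[1\dd x]$, so that $m<k$. If $F'$ contains some $x_i$, then the induction hypothesis applies to $F'$. Otherwise, as $F'$ starts before $x$, it lies strictly inside $P=[x_{i-1},x_i]$ for some $i$.

We have $x_{i-1}<u$ and $x_i\le v$, so $\cen(P)<\cen(F)$. By induction, $P$ is a palindrome of $G$. It now suffices to show that $F''=\rho_P(F')$ is a palindrome of $G$. This is a palindrome of $T$ of length $|F|$ that ends before $x_i\le v$. So $\cen(F'')<\cen(F)$, and we only need to find a cut $w\in F''$ with $D(w)<k$.

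Let $\bar x=\rho_Q(x)\in F'$ and $w=\rho_P(\bar x)\in F''$. Then $\bar x<x_i\le x$, and $[\bar x,x]$ is a palindrome of $T$. Lemma~\ref{lem:saarela} gives
\[
\pl(T[\bar x+1\dd x_i])\le1+\pl(T[x_i+1\dd x])\le1+m-i.
\]
The fragment $[x_{i-1},w]$ spells the reverse of $[\bar x,x_i]$. Hence $D(w)\le(i-1)+(1+m-i)=m<k$, which completes the induction.

Finally, in a factorization of a prefix of $T$ into at most $k$ palindromes, each factor starts at a cut $x$ with $D(x)<k$. So it is also a palindromic factorization in $G$.
\end{proof}

\subsection{Counting the selected palindromes}

\begin{lemma}\label{lem:count}
Let $R_1,\dots,R_m$ be selected palindromes of length less than $2s$. Suppose that their centers $p_1,\dots,p_m$ satisfy $p_{j+1}-p_j\ge2s$. Then, for every integer $h\ge0$,
\[
m\le2\binom{h+k-1}{k-1}+\frac n{2^hs}.
\]
\end{lemma}

\begin{proof}
Let $z_i(j)$ be the value of $z_i$ just before $R_j$ is processed. By (L2), and because $R_j$ is selected,
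\begin{equation}\label{eq:reg}
z_i(j)<p_j+s\ \text{ for all }i,\qquad\text{and}\qquad z_{k-1}(j)>p_j-s.
\end{equation}
We prove the following statement by induction on $h+d$. If $0\le d<k$, $u\le v$, and $z_{k-1-d}(u)=z_{k-1-d}(v)=z$, then
\begin{equation}\label{eq:ind}
v-u+1\le2\binom{h+d}d+\frac{p_v-z}{2^hs}.
\end{equation}
The lemma is the case $d=k-1$, $z=0$, $u=1$, $v=m$.

By \eqref{eq:reg}, we have $p_v-z\ge p_u-z>-s$. If $d=0$, then both $p_u$ and $p_v$ are at distance less than $s$ from $z$. So $u=v$, and \eqref{eq:ind} holds. If $h=0$, then \eqref{eq:ind} follows from $v-u\le(p_v-p_u)/s<1+(p_v-z)/s$.

Now let $h,d\ge1$. Put $i=k-1-d$ and $z'=z_{i+1}(v)\ge z$. Let $w\in[u,v]$ be minimal with $z_{i+1}(w)=z'$. The induction hypothesis for $(h,d-1)$ gives
\begin{equation}\label{eq:right}
v-w+1\le2\binom{h+d-1}{d-1}+\frac{p_v-z'}{2^hs}.
\end{equation}
If $w=u$, this implies \eqref{eq:ind}.

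Otherwise, $z_{i+1}$ was set to $z'$ by a palindrome $Q$ that is $R_{w-1}$ or comes between $R_{w-1}$ and $R_w$. Its level is at most $i$, and $z_i=z$ when it is processed. So $Q$ starts at or before $z$. Its center is at least $p_{w-1}$, and its right end is $z'$. Therefore
\[
z'-z\ge2(p_{w-1}-z).
\]
The induction hypothesis for $(h-1,d)$ on the range $[u,w-1]$ now gives
\[
w-u\le2\binom{h-1+d}d+\frac{2(p_{w-1}-z)}{2^hs}\le2\binom{h-1+d}d+\frac{z'-z}{2^hs}.
\]
Adding this to \eqref{eq:right} proves \eqref{eq:ind}.
\end{proof}

\subsection{The encoding}\label{sec:encoding}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We go through the selected keys in order. For such a key $K=[a,b]$, let $b'$ be the right end of the previous selected key, or $0$ if there is none. Let $e$ be the number of interior palindromes directly before $K$ in the list. We write the three positive integers $|K|$, $b-b'$, and $e+1$ in Elias's $\gamma$-code~\cite{Eli}, which spends $\Oh(1+\log x)$ bits on an integer $x$. One more bit per key marks whether it is the last.

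An interior palindrome is selected exactly when the two keys around it are. So the decoder recovers all selected palindromes by interpolation. It then builds $G$, whose $k$-profile is that of $T$ by Lemma~\ref{lem:closure}.

All three integers are at most $|K|$. This is clear for $e+1$, and for $b-b'$ we need $a\le b'$. If $e>0$, then the previous key is selected and starts at $a$. If $e=0$, then all earlier selected palindromes end at or before $b'$, so $a\le z_{k-1}\le b'$. Hence the encoding has $\Oh(\sum_{j\ge0}(j+1)m_j)$ bits, where $m_j$ is the number of selected keys whose length is at least $2^j$ and less than $2^{j+1}$.

Let $s=2^j$. By Lemma~\ref{lem:keys}, an interval of length $s/4$ contains at most three centers of these keys. So by keeping every $24$th key we obtain centers more than $2s$ apart. Lemma~\ref{lem:count} gives
\[
m_j\le48\binom{h'+k-1}{k-1}+\frac{24n}{2^{h'+j}}\qquad\text{for every }h'\ge0.
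\]
Lemma~\ref{lem:keys} also gives $m_j\le12n/2^j$.

Fix $h\ge0$. For $j\le2h+1$ we use the first bound with $h'=h-\lfloor j/2\rfloor$, and for larger $j$ we use the second. In both cases the term that involves $n$ is $\Oh(n/2^{h+j/2})$. These terms contribute $\Oh(n/2^h)$ in total. Up to the factor $48$, the binomial terms contribute
\[
\sum_{i=0}^h(4i+3)\binom{h-i+k-1}{k-1}\le4\sum_{i=0}^h(i+1)\binom{h-i+k-1}{k-1}=4\binom{h+k+1}{k+1}.
\]
The last step compares the coefficients of $x^h$ in $(1-x)^{-2}(1-x)^{-k}=(1-x)^{-k-2}$. Minimizing over $h$ proves the theorem.
\end{proof}

\section{Appending a Palindrome to a Tower}\label{sec:towers}

The factor $2^{\Theta(k^2)}$ in~\cite{BES} arises because each set of order $t$ is split into $6^t$ parts every time a palindrome is appended. We work with a more flexible class of sets, and convert to affine prefix sets only once, at the end. In this section, a \emph{text} is either $T$ or a two-sided infinite periodic string. All intervals are finite.

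\subsection{Towers}

\begin{definition}[Towers]
A \emph{tower of height $0$} in a text $X$ is a single cut $x$, and its \emph{span} is $[x,x]$.

For $t\ge1$, let $I$ be an interval such that $X\fr I$ has minimal period $q\le|I|/2$. Let $Y$ be the infinite text of period $q$ that agrees with $X$ on $I$. Let $A'$ be a tower of height $t-1$ in $Y$ whose span is shorter than $2q$. Then $A=I\cap(A'+q\Z)$ is a \emph{tower of height $t$} in $X$, with \emph{span} $I$, \emph{period} $q$, and \emph{base} $A'$.
\end{definition}

The \emph{layers} of $A$, from the top, are $A$, its base, the base of its base, and so on. Their spans strictly decrease in length. A tower of height $t$ has \emph{weight} $8^t$, and the weight of a family of towers is the sum of their weights.

Being a tower depends only on the letters in the span. So a tower can be translated to another occurrence of these letters, or reflected to an occurrence of their reverse, in any text.

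\begin{lemma}\label{lem:restrict}
Let $A$ be a tower of height $t$, let $J$ be an interval, and let $0\le g\le t$. Suppose that the top $g$ layers of $A$ have periods greater than $|J|/2$. Then $A\cap J$ is a union of towers of height at most $t$, with spans inside $J$ and total weight at most $8^t/2^g$.
\end{lemma}

\begin{proof}
We use induction on $t$, where $t=0$ is trivial. Let $A=I\cap(A'+q\Z)$ and $I'=I\cap J$. If $|I'|\ge2q$, then $g=0$, and $I'\cap(A'+q\Z)$ is itself a tower of height $t$.

Otherwise, $I'$ meets the spans of at most four translates $A'+jq$. Restrict each of them to $I'$ by induction, with parameter $\max\{g-1,0\}$. The resulting towers in $Y$ have spans inside $I'$, so they are towers in $X$. Their weight is at most $4\cdot8^{t-1}/2^{g-1}=8^t/2^g$.
\end{proof}

\begin{lemma}\label{lem:periodize}
Let $Y$ be an infinite text of minimal period $q$ that agrees with $X$ on an interval $I$. If $A$ is a tower of height $t$ in $Y$, then $I\cap(A+q\Z)$ is a union of towers in $X$ of height at most $t+1$ and total weight at most $8^{t+1}$.
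\end{lemma}

\begin{proof}
If the span of $A$ has length at least $2q$, then $A$ has period $q$, and replacing $A$ by its base does not change $A+q\Z$. So we may assume that the span is shorter than $2q$. For an interval $I^+\supseteq I$ of length at least $2q$, the set $I^+\cap(A+q\Z)$ is a tower in $Y$. Restrict it to $I$ by Lemma~\ref{lem:restrict}.
\end{proof}

A \emph{grid} of order $t$ in $X$ is a set $\{x+\sum_{j=1}^ta_j|Q_j|:1\le a_j\le u_j\}$, where the $Q_j$ are primitive and the fragment from $x$ to $x+\sum_ja_j|Q_j|$ always spells $Q_1^{a_1}\cdots Q_t^{a_t}$. The prefixes of $T$ that end in a grid form an affine prefix set.

\begin{lemma}\label{lem:convert}
A tower of height $t$ is a union of at most $8^t$ grids of order at most $t$, each with its origin $x$ inside the span.
\end{lemma}

\begin{proof}
We use induction on $t$, where $t=0$ is trivial. Let $A=I\cap(A'+q\Z)$, and let $S$ be the span of $A'$. A translate $S+jq$ that meets $I$ without lying inside it contains an end of $I$. There are at most four such translates. By Lemma~\ref{lem:restrict} and induction, each contributes at most $8^{t-1}$ grids.

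Let $S+jq\subseteq I$ for exactly the indices $j_0\le j\le j_1$, if there are any. By induction, $A'+j_0q$ is a union of at most $8^{t-1}$ grids. If $j_1>j_0$, then we also take a copy of each such grid, with origin $x$, and prepend the component $Q=X[x+1\dd x+q]$ with exponents $1,\dots,j_1-j_0$. The string $Q$ is primitive. Since $X\fr I$ has period $q$, the copies are grids, and their union consists of the remaining translates. In total we use at most $6\cdot8^{t-1}$ grids.
\end{proof}

\subsection{Appending palindromes of similar lengths}

For a set $A$ of cuts, let $\Ext(A,\ell,\ell')$ be the set of right ends of palindromes that start in $A$ and have length between $\ell$ and $\ell'$. For an integer $s\ge1$, an \emph{$s$-extension} of $A$ is a family of towers whose union contains $\Ext(A,s,2s)$ and is contained in $\Ext(A,1,3s)$.

\begin{lemma}\label{lem:local}
There is an absolute constant $C$ such that every tower $A$ of height $t$, with a span of length at most $4s$, has an $s$-extension with heights at most $t+1$ and weight at most $C\cdot8^t$.
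\end{lemma}

\begin{proof}
Partition the possible left ends and the possible right ends into $\Oh(1)$ intervals of length at most $s/8$. Consider a pair $J_1,J_2$ of these intervals such that $s\le y-x\le2s$ for some $x\in J_1$ and $y\in J_2$. Then $3s/4\le y-x\le3s$ for all $x\in J_1$ and $y\in J_2$. It suffices to represent exactly the right ends in $J_2$ of the palindromes that start in $A\cap J_1$, using weight $\Oh(8^t)$.

Let $H=[\min J_1,\max J_2]$ and $M=[\max J_1,\min J_2]$, so that $|H|-|M|\le s/4\le|M|/3$. Call $r$ a \emph{candidate} if $r-M$ lies inside $H$ and spells $\rev(X\fr M)$. If $[x,y]$ is a palindrome with $x\in J_1$ and $y\in J_2$, then $x+y$ is a candidate.

\emph{A single candidate $r$.} Let $P$ be the longest palindrome inside $H$ with center $r/2$. The right ends that we need for $r$ form the set $r-(A\cap J_1\cap(r-J_2)\cap P)$. We obtain it from Lemma~\ref{lem:restrict} and a reflection in $P$, with weight at most $8^t$.

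\emph{Several candidates.} The difference of two candidates is at most $|M|/3$ and is a period of $X\fr M$. So $X\fr M$ has minimal period $q\le|M|/3$, and all candidates are congruent modulo $q$. Fix a candidate $r$. Then $M\cap(r-M)$ is a palindrome of length at least $q$ and center $r/2$. Let $[\alpha,\beta]$ be the maximal extension of $M$ inside $H$ with period $q$, and let $Y$ be its infinite periodic extension.

If $\alpha+\beta$ is a candidate, we handle it as a single candidate. By Lemma~\ref{lem:run}, applied to $X\fr H$, all remaining palindromes lie inside $[\alpha,\beta]$. Conversely, every non-empty fragment $[x,y]\subseteq[\alpha,\beta]$ with $x+y\equiv r\pmod q$ is a palindrome. So it remains to represent
\[
(J_2\cap[\alpha,\beta])\cap\big(r-(A\cap J_1\cap[\alpha,\beta])+q\Z\big).
\]
By Lemma~\ref{lem:restrict}, $A\cap J_1\cap[\alpha,\beta]$ is a union of towers in $Y$. The reflection $x\mapsto r-x$ preserves $Y$. Lemma~\ref{lem:periodize} then gives heights at most $t+1$ and weight at most $8^{t+1}$.
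\end{proof}

\begin{lemma}\label{lem:append}
Every tower $A$ of height $t$ has an $s$-extension with heights at most $t+1$ and weight at most $5C\cdot8^t$.
\end{lemma}

\begin{proof}
Let $g$ be the number of layers of $A$ whose span is longer than $4s$. These are the top $g$ layers. We prove the weight bound $(5-2^{2-g})C\cdot8^t$ by induction on $g$. The case $g=0$ is Lemma~\ref{lem:local}.

Let $g\ge1$ and $A=I\cap(A'+q\Z)$, with $I=[\alpha,\beta]$. By induction, $A'$ has an $s$-extension in $Y$ with heights at most $t$ and weight at most $(5-2^{3-g})C\cdot8^{t-1}$. Let $E$ be its union. By Lemma~\ref{lem:periodize}, the set
\[
[\alpha+3s,\beta]\cap(E+q\Z)
\]
is a union of towers in $X$, with heights at most $t+1$ and weight at most $(5-2^{3-g})C\cdot8^t$.

Each element of this set ends a palindrome of $Y$ of length at most $3s$ that starts in $A'+q\Z$. That palindrome lies inside $I$, so it is a palindrome of $X$ and starts in $A$. Conversely, the set contains all elements of $\Ext(A,s,2s)$ that lie in $[\alpha+3s,\beta]$.

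The remaining palindromes start in $[\alpha,\alpha+2s]$ or in $[\beta-2s,\beta]$. Each of the top $g-1$ layers has a base whose span is longer than $4s$, so its period exceeds $2s$. By Lemma~\ref{lem:restrict}, the part of $A$ in either interval has weight at most $2^{1-g}\cdot8^t$. We apply Lemma~\ref{lem:local} to the resulting towers. The total weight is at most
\[
(5-2^{3-g}+2\cdot2^{1-g})\,C\cdot8^t=(5-2^{2-g})\,C\cdot8^t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:affine}, first statement]
Start with the tower $\{0\}$ in $T$, and perform $k$ rounds. In each round, replace every tower by its $s$-extensions from Lemma~\ref{lem:append}, for all powers of two $s\le n$. After $i$ rounds, the union of the towers is exactly $\{y:T[1\dd y]\in\pal^i\}$. Their heights are at most $i$, and their weight is at most $(5C(1+\log n))^i$. Apply Lemma~\ref{lem:convert} after the last round.
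\end{proof}

\section{Read-only Algorithms}\label{sec:algo}

We use two known subroutines, each running in linear time and $\Oh(1)$ words. The first reports the occurrences of a pattern in a string from left to right~\cite{GS83}. The second lists the palindromic prefixes of a string in order of length~\cite[Section~6 of the arXiv version]{BES}.

\subsection{Computing the optimal encoding}

\begin{lemma}\label{lem:enumerate}
The leading palindromes of $T$ can be listed in order in $\Oh(n)$ time and $\Oh(1)$ words.
\end{lemma}

\begin{proof}
The first leading palindrome is $[0,1]$. Let $Q=[a,b]$ be the current one, with $b<n$, and let $S$ be the longest palindrome that ends at $b+1$.

By (L1) and (L2), $Q$ has a successor $Q'$, and $\cen(Q')\le\cen(S)$. Since $Q'$ ends at or after $b+1$, some palindrome with center $\cen(Q')$ ends at $b+1$. Hence $\cen(Q')=\cen(S)$. In particular, $\cen(S)>\cen(Q)$, which gives $|S|\le|Q|+1$. Once $S$ is known, we find $Q'$ by extending $S$ letter by letter. These extensions take $\Oh(n)$ time in total, because the right end only advances.

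We find $S$ in one of two ways. Suppose that the predecessor of $Q$ is $[a,b-q]$ and that $T[b+1]=T[a+q]$. The predecessor is the longest proper palindromic prefix of $Q$, since by (L1) a longer one would give a leading palindrome between the two. So $[a+q,b]$ is the longest proper palindromic suffix of $Q$, and $S=[a+q-1,b+1]$. This case takes constant time.

Otherwise, we find $S$ by listing the palindromic prefixes of $\rev(T[a+1\dd b+1])$, in $\Oh(|Q|)$ time. If $Q$ is interior, then its successor $[a,b+q]$ is a palindrome, so $T[b+1]=T[a+q]$ and the first case applies. Thus the second case occurs only for keys. By Lemma~\ref{lem:keys}, it takes $\Oh(n)$ time in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algo}]
We run Lemma~\ref{lem:enumerate} and keep the last three leading palindromes, which suffices to recognize the keys. We store the registers of Section~\ref{sec:select} as a stack $z_0<\dots<z_j$, where all registers of index above $j$ equal $z_j$.

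A leading palindrome $[a,b]$ is selected if and only if $a$ is at most the top entry. In that case, we pop while there is an entry below the top and that entry is at least $a$. The index of the top entry is then the level. We push $b$ unless the stack already has $k$ entries. This takes amortized constant time and $\Oh(k)$ words. The three integers of Section~\ref{sec:encoding} are maintained in $\Oh(1)$ words and are written out at each selected key.
\end{proof}

\subsection{Listing the affine prefix sets}

\begin{proof}[Proof of Theorem~\ref{th:affine}, second statement]
We may assume $k\le n$. A tower is stored as the $\Oh(k)$ integers that give the spans and periods of its layers. We translate each base by a multiple of the period so that its span meets the span above it. Then every integer fits in $\Oh(1)$ words.

The constructions in Section~\ref{sec:towers} are arithmetic on these integers, except in Lemma~\ref{lem:local}. There we find the first two candidates by matching $\rev(X\fr M)$ in $X\fr H$. If both exist, then they differ by exactly $q$, because the two occurrences overlap in at least $q$ letters and so form a fragment of period $q$. We find $P$ and $[\alpha,\beta]$ by scanning. Each infinite text is the periodic extension of a fragment of the text one layer above it. So its letters can be read from $T$ with at most $k$ modular reductions, and these steps take $\Oh(kn)$ time.

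One application of Lemma~\ref{lem:append} or Lemma~\ref{lem:convert} makes $2^{\Oh(k)}$ recursive calls, and there are $\Oh(\log n)^k$ applications. The total time is $n\cdot\Oh(\log n)^k$.

We run the construction depth-first, passing each tower on as soon as it is produced. In each of the $k$ rounds, the recursion of Lemma~\ref{lem:append} has depth $\Oh(k)$. Each of its calls has $\Oh(k)$ active calls of the other lemmas. The final conversion has $\Oh(k^2)$ active calls. Every call stores $\Oh(k)$ words, so the working space is $\Oh(k^4)$ words.
\end{proof}

\end{document}
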